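\documentclass[a4paper,11pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\cInv}{c_{\mathrm{inv}}[u]}
\newcommand{\eAs}{\mathcal{E}_{\mathrm{asympt}}[u]}
\DeclareMathOperator{\Div}{div}

\title{Invasion and relaxation of solutions stable at infinity for gradient systems: a short proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parabolic gradient systems
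\[
u_t=-\nabla V(u)+\Delta u
\]
are considered, in any space dimension, together with their solutions that approach a stable homogeneous equilibrium at infinity in space. E.~Risler proved that such a solution either invades the equilibrium at a positive mean speed and has asymptotic energy $-\infty$, or does not invade it, has nonnegative asymptotic energy, and has a time derivative going uniformly to $0$. A short and self-contained proof of this dichotomy is given. It rests on one barrier, which bounds the invasion speed by the size of $u_t$, and on one energy identity, integrated over an expanding ball. No firewall function is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the large time behaviour of the system
\begin{equation}\label{syst}
u_t=-\nabla V(u)+\Delta u\,,
\end{equation}
where $x$ is in $\rr^d$, the state $u(x,t)$ is in $\rr^n$, and the potential $V:\rr^n\to\rr$ is of class $\mathcal{C}^2$. Formally, the energy
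\[
\int_{\rr^d}\Bigl(\frac12\abs{\nabla u}^2+V(u)\Bigr)\,dx
\]
decreases along solutions. So does, for every real $p$, the same integral with the weight $e^{px_1-p^2t}$, which is the energy in a frame travelling at speed $p$ along the first axis. These weighted energies go back to P.~C.~Fife and J.~B.~McLeod \cite{FM}. Their systematic use to study propagation is due, among others, to C.~B.~Muratov, Th.~Gallay, and E.~Risler \cite{Mu,GR,R08}.

The link between invasion and the limit of the energy has been established in several settings. For scalar equations with bistable, ignition, or monostable nonlinearities and radially decreasing initial data in $L^2$, Muratov and X.~Zhong \cite{MZ} showed that this limit is $-\infty$ if propagation occurs and is nonnegative otherwise. Systems in one space dimension are treated by Risler in \cite{R16a,R16b}. For systems in higher dimension, with no symmetry or integrability assumption, the dichotomy is the main result (Theorem~1) of Risler's paper \cite{R22}. The proof given there uses a piecewise defined supersolution to bound the invasion speed, a first ``firewall'' function (a weighted local $H^1$-type functional) to obtain decay beyond that speed, a second one to control the energy fluxes in travelling frames, and a further comparison argument for the first firewall to exclude invasion when the energy is finite.

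The purpose of the present paper is to prove the same theorem without this apparatus. Two observations make this possible.
\begin{itemize}
\item A barrier for the squared distance to the equilibrium needs to be a supersolution only where this distance is small. Elsewhere, it is enough that the barrier rises faster than the solution. A single lemma (Lemma~\ref{lem:barrier}) then shows that the invasion speed is finite, that the solution decays exponentially beyond it, and that it vanishes if $u_t$ goes to $0$.
\item All the energies can be cut off sharply, on one sphere $\abs{x}=ct$ which does not depend on the frame. The flux through this sphere is exponentially small, uniformly for small $p$ (Lemma~\ref{lem:energy}).
\end{itemize}
The theorem then reduces to a cycle of short implications.

Several ideas are taken from \cite{R22}: applying the maximum principle to a squared distance (the resulting global bound is credited there to Gallay), obtaining the sign of the energy by letting the speed of the frame go to $0$, and using the smallness of $u_t$ to keep the solution behind a slowly moving profile. Barriers made of a travelling profile plus a term decaying exponentially in time are classical \cite{FM}. No result of \cite{R22} is called upon, and the only outside tools are local existence, the maximum principle, and an interior estimate for the heat equation. The upper semi-continuity of the asymptotic energy and the variant of the theorem designed for radial solutions, which are separate results of \cite{R22}, are not discussed.

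\section{Assumptions, notation, and statement of the results}

\subsection{Solutions and coercivity hypothesis}

The dimensions $d$ and $n$ are arbitrary positive integers, and $B(r)$ is the open ball of radius $r$ centred at the origin of $\rr^d$. The potential is assumed to satisfy
\begin{equation}\label{coerc}
\liminf_{\abs{v}\to+\infty}\frac{v\cdot\nabla V(v)}{\abs{v}^2}>0\,.
\tag{$\mathrm{H}_{\mathrm{coerc}}$}
\end{equation}
A \emph{solution} means the solution of \eqref{syst} issued from a bounded continuous initial condition. It exists as long as it remains bounded \cite{He}, hence for all nonnegative times (see subsection~\ref{subsec:bound}).

\subsection{Stability at infinity and invasion speed}

Let $m$ be a nondegenerate minimum point of $V$, local or global: $\nabla V(m)=0$ and $D^2V(m)$ is positive definite. The following definitions are those of \cite{R22}.

\begin{definition}[stability at infinity, invasion speed]
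A solution $u$ is \emph{stable close to $m$ at infinity} if
\[
\lim_{t\to+\infty}\ \limsup_{\abs{x}\to+\infty}\ \abs{u(x,t)-m}=0\,.
\]
Its \emph{invasion speed} is then
\[
\cInv=\inf\Bigl\{c>0:\ \sup_{\abs{x}\ge ct}\abs{u(x,t)-m}\to0\text{ as }t\to+\infty\Bigr\}\,.
\]
\end{definition}

\subsection{Preliminary result}

\begin{proposition}[asymptotic energy]\label{prop:energy}
If $u$ is stable close to $m$ at infinity, then $\cInv$ is finite. For every $c>\cInv$, the limit
\[
\eAs=\lim_{t\to+\infty}\int_{B(ct)}\Bigl(\frac12\abs{\nabla u}^2+V(u)-V(m)\Bigr)\,dx
\]
exists in $\{-\infty\}\cup\rr$, and it does not depend on $c$.
\end{proposition}

The quantity $\eAs$ is called the \emph{asymptotic energy} of the solution.

\subsection{Main result}

\begin{theorem}[Risler's dichotomy]\label{thm:main}
Assume that $V$ is of class $\mathcal{C}^2$ and satisfies \eqref{coerc}. Let $m$ be a nondegenerate minimum point of $V$, and let $u$ be a solution stable close to $m$ at infinity.
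\begin{enumerate}
\item If $\cInv=0$, then $\eAs\ge0$, and $\sup_{x\in\rr^d}\abs{u_t(x,t)}\to0$ as $t\to+\infty$.
\item If $\cInv>0$, then $\eAs=-\infty$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Global bound and normalization}\label{subsec:bound}

According to \eqref{coerc}, there are positive quantities $\alpha$ and $\beta$ such that
\begin{equation}\label{square}
(\partial_t-\Delta)\abs{u}^2=-2u\cdot\nabla V(u)-2\abs{\nabla u}^2\le\alpha-\beta\abs{u}^2\,.
\end{equation}
By the maximum principle, $\abs{u}^2$ never exceeds $\max\bigl(\sup\abs{u(\cdot,0)}^2,\alpha/\beta\bigr)$. Every solution is therefore global and bounded. Hypothesis \eqref{coerc} will not be used again.

From now on, let us fix a solution $u$ stable close to $m$ at infinity. After a translation of the state variable and the addition of a constant to $V$, it may be assumed that $m=0$ and $V(0)=0$. The letter $C$ stands for positive quantities independent of $x$ and $t$. Let us write
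\[
q=\abs{u}^2\qquad\text{and}\qquad E=\frac12\abs{\nabla u}^2+V(u)\,.
\]
Since $u$ is bounded, $\abs{\nabla V(u)}\le C\abs{u}$ and $\abs{V(u)}\le Cq$. Since $D^2V(0)$ is positive definite, there exist positive quantities $\delta$ and $\kappa$ such that $V(v)\ge0$ and $2v\cdot\nabla V(v)\ge\kappa^2\abs{v}^2$ whenever $\abs{v}^2\le\delta$. In view of the equality in \eqref{square}, it follows that
\begin{equation}\label{local}
E\ge0\quad\text{and}\quad q_t\le\Delta q-\kappa^2q\qquad\text{at every point where }q\le\delta\,.
\end{equation}

\subsection{Smoothing}

Let $Q_r(x,t)=\{(y,s):\abs{y-x}<r,\ t-r<s\le t\}$. The following interior estimate is classical (see \cite[Chapter~IV and Lemma~II.3.3]{LSU}). If $h$ and $f$ are bounded on $Q_r$ and $h_t-\Delta h=f$ in the sense of distributions, then, for $0<r'<r$,
\[
\norm{h}_{\mathcal{C}^{0,1/4}(Q_{r'})}+\norm{\nabla h}_{\mathcal{C}^{0,1/4}(Q_{r'})}
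\le C(d,r,r')\bigl(\norm{h}_{L^\infty(Q_r)}+\norm{f}_{L^\infty(Q_r)}\bigr)\,,
\]
where the H\"older norms are taken in both variables $(x,t)$.

Let us apply it three times, on shrinking cylinders: to $h=u$, with $f=-\nabla V(u)$; to $h=\partial_{x_i}u$, with $f=-D^2V(u)h$, which controls $D^2u$ and hence $u_t$ through \eqref{syst}; and to $h=u_t$, with $f=-D^2V(u)h$. This shows that $\nabla u$, $D^2u$, $u_t$ and $\nabla u_t$ are continuous for $t>0$, that $u_t$ is bounded and uniformly continuous on $\rr^d\times[1,+\infty)$, and that
\begin{equation}\label{smoothing}
\abs{\nabla u(x,t)}^2+\abs{u_t(x,t)}^2\le C\sup_{Q_1(x,t)}q\qquad\text{for }t\ge1\,.
\end{equation}

\section{Control of invasion}

\subsection{A barrier}

\begin{lemma}[barrier at speed $c$]\label{lem:barrier}
Let $c>0$. Assume that, for every large enough time $t$ and every $x$ with $\abs{x}\ge ct$,
\begin{equation}\label{alternative}
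q(x,t)\le\delta\qquad\text{or}\qquad q_t(x,t)\le\frac{\kappa\delta c}{4}\,.
\end{equation}
Then there exist positive quantities $K$ and $\nu$ such that, on $\rr^d\times[0,+\infty)$,
\begin{equation}\label{barrier}
q(x,t)\le K\bigl(e^{-\nu t}+e^{\kappa(ct-\abs{x})}\bigr)\,.
\end{equation}
In particular, $\cInv\le c$.
\end{lemma}

\begin{proof}
Since $u$ is stable at infinity, $T\ge1$ and $R>0$ can be chosen so that the assumption holds for $t\ge T$ and $q(x,T)\le\delta/2$ for $\abs{x}\ge R$. Let $M=\sup q$ and $\nu=\min(\kappa^2,\kappa c/2)$. For $\varepsilon>0$ and $t\ge T$, let us introduce the positive functions
\[
a(t)=\frac\delta2\,e^{-\nu(t-T)}
\qquad\text{and}\qquad
b(x,t)=Me^{\kappa(R+ct-\abs{x})}+\varepsilon\,e^{\kappa ct}\sum_{i=1}^d\cosh(\kappa x_i)\,.
\]
They satisfy $a'=-\nu a$, $b_t=\kappa cb$, and $\Delta b\le\kappa^2b$ for $x\ne0$. It is enough to prove that $q<a+b$ for $t\ge T$. Indeed, \eqref{barrier} then follows by letting $\varepsilon$ go to $0$, and by increasing $K$ to cover the times in $[0,T]$.

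The quantity $b$ is larger than $M$ for $\abs{x}\le R+ct$, and also for $\abs{x}$ large enough, uniformly in $t\ge T$. In particular, $q<a+b$ at time $T$. If this inequality fails later, there is therefore a first time $t>T$ and a point $x$ where $q=a+b$, and necessarily $\abs{x}>ct$. At this point,
\[
q_t\ge\kappa cb-\nu a\qquad\text{and}\qquad\Delta q\le\kappa^2b\,.
\]
\begin{itemize}
\item If $q\le\delta$, then \eqref{local} yields $q_t\le\kappa^2b-\kappa^2(a+b)\le-\nu a$, which is impossible since $b>0$.
\item If $q>\delta$, then $b>\delta/2\ge a$, so that $q_t>(\kappa c-\nu)\delta/2\ge\kappa\delta c/4$, which contradicts \eqref{alternative}.
\end{itemize}
Thus \eqref{barrier} holds. For every $c'>c$, its right-hand side goes to $0$ uniformly for $\abs{x}\ge c't$, and this proves the last assertion.
\end{proof}

\subsection{Bound on the invasion speed and decay beyond it}

Each of the two inequalities in \eqref{alternative} provides one corollary.

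\begin{corollary}[the time derivative controls the invasion speed]\label{cor:speed}
The following bound holds:
\[
\cInv\le\frac{4}{\kappa\delta}\,\limsup_{t\to+\infty}\ \sup_{x\in\rr^d}\abs{q_t(x,t)}\,.
\]
In particular, $\cInv$ is finite, and it is zero if $u_t$ goes to $0$ uniformly in space.
\end{corollary}

\begin{proof}
Since $q_t=2u\cdot u_t$, the right-hand side is finite, and it vanishes if $u_t$ goes uniformly to $0$. For every $c$ larger than this right-hand side, the second inequality of \eqref{alternative} holds everywhere at large times, so that $\cInv\le c$.
\end{proof}

\begin{corollary}[exponential decay beyond the invasion speed]\label{cor:decay}
For every $c>\cInv$, there exists $\mu>0$ such that
\begin{equation}\label{decay}
\abs{u}^2+\abs{\nabla u}^2+\abs{u_t}^2+\abs{E}\le Ce^{-2\mu t}\qquad\text{for }t\ge1\text{ and }\abs{x}\ge ct\,.
\end{equation}
\end{corollary}

\begin{proof}
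Let $\cInv<c'<c$. By definition of $\cInv$, the first inequality of \eqref{alternative} holds for $t$ large and $\abs{x}\ge c't$. Thus \eqref{barrier} holds with $c'$ in place of $c$. Its right-hand side varies by at most a fixed factor on each cylinder $Q_1(x,t)$, so that \eqref{smoothing} yields \eqref{decay} with $2\mu=\min\bigl(\nu,\kappa(c-c')\bigr)$.
\end{proof}

\section{Asymptotic energy}

\subsection{Energy in a travelling frame, on an expanding ball}

For the rest of the paper, let us fix $c>\cInv$ and the corresponding rate $\mu$ of Corollary~\ref{cor:decay}. For $p\ge0$, let
\[
\psi=e^{px_1-p^2t}\qquad\text{and}\qquad w=u_t+p\,\partial_{x_1}u
\]
(thus $w$ is the time derivative in the frame travelling at speed $p$), and let us introduce the energy and the dissipation
\[
\eee_p(t)=\int_{B(ct)}\psi E\,dx\qquad\text{and}\qquad\ddd_p(t)=\int_{B(ct)}\psi\abs{w}^2\,dx\,.
\]

\begin{lemma}[energy decrease, uniformly in slow frames]\label{lem:energy}
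There exists a function $\rho:[1,+\infty)\to[0,+\infty)$, going to $0$ at $+\infty$, such that, for all $p$ in $[0,\mu/c]$ and $1\le t\le s$,
\begin{equation}\label{energy}
\eee_p(s)+\int_t^s\ddd_p(\tau)\,d\tau\le\eee_p(t)+\rho(t)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $w\cdot\nabla u$ denote the vector of $\rr^d$ with components $w\cdot\partial_{x_i}u$. The operator $\partial_t+p\,\partial_{x_1}$ annihilates $\psi$, and $\Delta u+p\,\partial_{x_1}u=\nabla V(u)+w$ according to \eqref{syst}. As a consequence,
\[
(\partial_t+p\,\partial_{x_1})(\psi E)
=\psi\bigl(\nabla w\cdot\nabla u+w\cdot\nabla V(u)\bigr)
=\Div(\psi\,w\cdot\nabla u)-\psi\abs{w}^2\,.
\]
Integrating over $B(ct)$, and denoting by $\partial_r$ the radial derivative, it follows that
\[
\eee_p'(t)+\ddd_p(t)=\int_{\partial B(ct)}\psi\,\Bigl(w\cdot\partial_ru+\Bigl(c-p\frac{x_1}{\abs{x}}\Bigr)E\Bigr)\,d\sigma\,.
\]
On this sphere, $\psi\le e^{pct}\le e^{\mu t}$. According to \eqref{decay}, the right-hand side is therefore at most $Ct^{d-1}e^{-\mu t}$, where $C$ does not depend on $p$ in $[0,\mu/c]$. Inequality \eqref{energy} follows, with $\rho(t)=C\int_t^{+\infty}\tau^{d-1}e^{-\mu\tau}\,d\tau$.
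\end{proof}

\subsection{Proof of Proposition~\ref{prop:energy}}

The invasion speed is finite by Corollary~\ref{cor:speed}. Inequality \eqref{energy} for $p=0$ shows that, for every $t\ge1$,
\[
\limsup_{s\to+\infty}\eee_0(s)\le\eee_0(t)+\rho(t)\,.
\]
This upper limit is thus smaller than $+\infty$ and not larger than $\liminf_{t\to+\infty}\eee_0(t)$, so that $\eee_0$ has a limit in $\{-\infty\}\cup\rr$. For $c'>c$, the integral of $\abs{E}$ over $B(c't)\setminus B(ct)$ is at most $Ct^de^{-2\mu t}$ by \eqref{decay}. Hence the limit does not depend on $c$. \qed

\section{No invasion implies relaxation}

\subsection{Sign of the asymptotic energy}

\begin{lemma}[no invasion implies nonnegative energy]\label{lem:sign}
If $\cInv=0$, then $\eAs\ge0$.
\end{lemma}

\begin{proof}
Let $0<p\le\mu/c$. Since $\cInv=0$, at every large enough time $s$ the inequality $q\le\delta$ holds outside $B(ps/2)$, so that $E\ge0$ there by \eqref{local}. Inside this ball, $E\ge-C$ and $\psi\le e^{-p^2s/2}$. It follows that
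\[
\eee_p(s)\ge-C(ps)^d\,e^{-p^2s/2}\,,
\]
and this lower bound goes to $0$ as $s\to+\infty$. Passing to the limit in \eqref{energy} yields
\[
\eee_p(t)\ge-\rho(t)\qquad\text{for every }t\ge1\,.
\]
For fixed $t$, the weight $\psi$ goes to $1$ uniformly on $B(ct)$ as $p\to0$. Thus $\eee_0(t)\ge-\rho(t)$, and it remains to let $t$ go to $+\infty$.
\end{proof}

\subsection{Relaxation}

\begin{lemma}[finite energy implies relaxation]\label{lem:relax}
If $\eAs>-\infty$, then $u_t$ goes to $0$ uniformly in space as $t\to+\infty$.
\end{lemma}

\begin{proof}
According to \eqref{energy} for $p=0$, the function $\ddd_0(t)=\int_{B(ct)}\abs{u_t}^2\,dx$ is integrable on $[1,+\infty)$. If the conclusion fails, there exist $\varepsilon>0$ and points $(x_k,t_k)$, with $t_k\to+\infty$, where $\abs{u_t}\ge2\varepsilon$. By uniform continuity, there exists $r>0$ such that $\abs{u_t}\ge\varepsilon$ on $Q_r(x_k,t_k)$ for all large $k$. In view of \eqref{decay}, these cylinders are eventually contained in the cone $\{\abs{x}<ct\}$. The integral of $\ddd_0$ over $[t_k-r,t_k]$ is then at least $\varepsilon^2r\operatorname{vol}B(r)$, which contradicts the integrability of $\ddd_0$.
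\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:sign}, Lemma~\ref{lem:relax}, and Corollary~\ref{cor:speed} provide respectively the first, third, and fourth of the implications
\[
\begin{aligned}
\cInv=0\ &\Longrightarrow\ \eAs\ge0\ \Longrightarrow\ \eAs>-\infty\\
&\Longrightarrow\ \lim_{t\to+\infty}\ \sup_{x\in\rr^d}\abs{u_t(x,t)}=0\ \Longrightarrow\ \cInv=0\,,
\end{aligned}
\]
and the second is obvious. These four properties are therefore equivalent. If $\cInv=0$, all of them hold, which is conclusion~1. If $\cInv>0$, none of them holds, so that $\eAs=-\infty$, which is conclusion~2. \qed

\begin{remark}
Since \eqref{coerc} was used only to bound the solution, the four properties are equivalent for every bounded solution stable at infinity, whatever the behaviour of $V$ at infinity.
\end{remark}

\end{document}
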